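\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{A short proof that the BCZ map is weakly mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boca, Cobeli and Zaharescu \cite{BCZ} defined the BCZ map in their work on
Farey fractions. Athreya and Cheung \cite{AC} identified it with a return map
of the horocycle flow and deduced its ergodicity.

Cheung and Quas \cite{CQ} proved that the map is weakly mixing, and Artiles
\cite{A} extended this to lattice surfaces. Artiles, Best and Bordignon
\cite{ABB} then used weak mixing to prove mixing, and noted that their
estimates also recover the result of \cite{CQ}. Each of these three arguments
computes a second moment for the number of primitive vectors in a thin box.

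We give a much shorter proof of weak mixing. We keep the renormalization idea
of \cite{CQ}, but apply it to an eigenfunction lifted to the space of lattices.
The only estimate then needed is a union bound on a circle. There is no
counting of coprime pairs, no moment formula, and no comparison of flow time
with the number of returns.
\end{abstract}

\maketitle

Let $X=\SL_2(\R)/\SL_2(\Z)$ be the space of unimodular lattices in the plane,
and let $\cL\subset X$ consist of the lattices that contain a vector $(x,0)$
with $0<x\le1$. The horocycle flow is the action on $X$ of the matrices
$$
h_r=\begin{pmatrix}1&0\\-r&1\end{pmatrix},\qquad r\in\R.
$$
To each point of the triangle
$$
\Omega=\{(s,t)\colon 0<s\le1,\ 1-s<t\le1\}
$$
we attach the lattice
$$
\Lambda_{s,t}=\{(js+nt,\ n/s)\colon j,n\in\Z\}.
$$
The BCZ map is the area-preserving bijection of $\Omega$ given by
$$
\Phi(s,t)=\bigl(t,\ \lfloor(1+s)/t\rfloor\,t-s\bigr).
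$$

Like the earlier proofs, ours starts from the following facts
\cite[Theorems 1.1 and 1.2, Lemma 2.1]{AC}. The map
$(s,t)\mapsto\Lambda_{s,t}$ is a bijection from $\Omega$ to $\cL$. The
horocycle orbit of $\Lambda_{s,t}$ first returns to $\cL$ at time
$1/(st)\ge1$, at the lattice $\Lambda_{\Phi(s,t)}$. Almost every lattice has
a unique expression $h_r\Lambda_{s,t}$ with $(s,t)\in\Omega$ and
$0\le r<1/(st)$. Finally, $\Phi$ is ergodic.

Let $\mu$ be the finite $\SL_2(\R)$-invariant measure on $X$ induced by the
Haar measure $dx\,dy\,dz/|x|$ on matrices
$\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)\in\SL_2(\R)$.
The lattice $h_r\Lambda_{s,t}$ has a basis matrix with $(x,y,z)=(s,t,-rs)$.
Hence
\begin{equation}\label{eq:haar}
d\mu=ds\,dt\,dr
\end{equation}
on every Borel subset of $\Omega\times\R$ on which
$(s,t,r)\mapsto h_r\Lambda_{s,t}$ is injective.

\begin{thm}[Cheung and Quas]\label{thm:main}
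The map $\Phi$ is weakly mixing with respect to normalized area on $\Omega$.
That is, all of its eigenfunctions are constant almost everywhere.
\end{thm}

The plan comes from \cite{CQ}, and recalls Chacon's argument with a single
spacer \cite{Ch}. A diagonal matrix near the identity carries $\cL$ onto $\cL$
with a thin edge removed, and eigenvalues are ruled out by orbit segments that
cross this edge exactly once.

We make two changes. First, we follow orbits for a fixed flow time, instead of
a fixed number of returns. (Haar measure is also used in \cite{ABB}, but the
estimates are then transferred back to $\Omega$.) This leads to
equation~\eqref{eq:cob} below, which is of the type used by Boshernitzan
\cite{B} for induced interval exchanges. Second, we build the orbit segments
outward from points of the edge. One crossing is then automatic, and we need
only an upper bound for the chance of another. For an upper bound, primitivity
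can be ignored, and it is enough to average each row of the lattice over $t$.
Such row averages appear in the first moment calculation of \cite{A}.

For a positive integer $N$, set
\begin{gather*}
b=\frac1{4N},\qquad
E_N=\{\Lambda_{s,t}\colon (s,t)\in\Omega,\ s>1-b\},\\
V_N(\Lambda)=\#\{r\in(0,N]\colon h_r\Lambda\in E_N\}.
\end{gather*}
Thus $E_N$ is the edge, and $V_N$ counts crossings.

\begin{lem}\label{lem:criterion}
If $\Phi$ has an eigenvalue $\alpha\ne1$, then $\mu(V_N=1)\to0$ as
$N\to\infty$.
\end{lem}

\begin{proof}
Let $f$ be an eigenfunction with $f\circ\Phi=\alpha f$. Since $|\alpha|=1$ and
$\Phi$ is ergodic, we can normalize so that $|f|=1$. Define $F$ almost
everywhere on $X$ by
$$
F(h_r\Lambda_{s,t})=f(s,t),\qquad 0\le r<1/(st).
$$
Along an orbit, $F$ is multiplied by $\alpha$ at each visit to $\cL$ and is
constant in between. So for almost every $\Lambda$ and all $T>0$,
\begin{equation}\label{eq:F}
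F(h_T\Lambda)=\alpha^{\#\{r\in(0,T]\,:\,h_r\Lambda\in\cL\}}F(\Lambda).
\end{equation}

The matrix $g_N=\operatorname{diag}\bigl((1-b)^{-1},\,1-b\bigr)$ preserves
$\mu$ and satisfies
$$
g_Nh_r=h_{(1-b)^2r}\,g_N,\qquad g_N^{-1}\cL=\cL\setminus E_N.
$$
Applying \eqref{eq:F} to $g_N\Lambda$ with $T=(1-b)^2N$ therefore gives
$$
F(g_Nh_N\Lambda)=
\alpha^{\#\{r\in(0,N]\,:\,h_r\Lambda\in\cL\setminus E_N\}}F(g_N\Lambda)
$$
for almost every $\Lambda$. Divide \eqref{eq:F}, with $T=N$, by this identity.
For the quotient $H=F/(F\circ g_N)$, we get
\begin{equation}\label{eq:cob}
H\circ h_N=\alpha^{V_N}H\quad\text{almost everywhere.}
\end{equation}
Since $|H|=1$ and $h_N$ preserves $\mu$, it follows that
$$
|\alpha-1|\,\mu(V_N=1)\le\|H\circ h_N-H\|_1
\le2\|H-1\|_1=2\|F-F\circ g_N\|_1.
$$
As $N\to\infty$, the matrix $g_N$ tends to the identity, so the right side
tends to $0$ by continuity of translation in $L^1(\mu)$. (This continuity is
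clear for compactly supported continuous functions, and extends to $L^1(\mu)$
by density and the invariance of $\mu$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Eigenfunctions with eigenvalue $1$ are constant because $\Phi$ is ergodic.
By Lemma~\ref{lem:criterion}, it is enough to show that
$\mu(V_N=1)\ge\frac1{16}$ for every $N$. Fix $N$.

\begin{claim}
There is a Borel set $A\subset\{(s,t)\in\Omega\colon s>1-b\}$, of area at least
$b/4$, such that $h_r\Lambda_{s,t}\notin E_N$ whenever $(s,t)\in A$ and
$0<|r|\le N$.
\end{claim}

Granting the claim, consider the lattices $\Lambda=h_{-r}\Lambda_{s,t}$ with
$(s,t)\in A$ and $r\in(0,N]$. The orbit of such a lattice lies in $E_N$ at
time $r$, and at no other time in $(0,N]$. Thus $V_N(\Lambda)=1$. It also
follows that $\Lambda$ determines $r$, and hence $(s,t)$. So \eqref{eq:haar}
applies, and
$$
\mu(V_N=1)\ge N\cdot\frac b4=\frac1{16}.
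$$

\begin{proof}[Proof of the claim]
Let $A$ be the set of $(s,t)\in\Omega$ such that $s>1-b$ and
\begin{equation}\label{eq:avoid}
nt\notin(1-b,1]+s\Z\qquad\text{for all integers $n$ with $0<|n|\le N$.}
\end{equation}

Suppose that $h_r\Lambda_{s,t}\in E_N$, where $(s,t)\in\Omega$ and
$0<|r|\le N$. Then $h_r\Lambda_{s,t}$ contains a vector $(x,0)$ with
$x\in(1-b,1]$, so $\Lambda_{s,t}$ contains $(x,rx)$. Write
$(x,rx)=(js+nt,\,n/s)$ with $j,n\in\Z$. The second coordinate gives $n=rxs$,
so $0<|n|\le N$. The first coordinate then shows that \eqref{eq:avoid} fails,
so $(s,t)\notin A$.

To bound the area of $A$, fix $s\in(1-b,1]$. The range $(1-s,1]$ of $t$ is a
fundamental domain for the circle $\R/s\Z$, which has length $s>\frac34$.
Multiplication by a nonzero integer preserves Lebesgue measure on this circle.
Each of the $2N$ conditions in \eqref{eq:avoid} therefore excludes a set of
$t$ of length $b$. What remains has length at least
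$s-2Nb=s-\frac12>\frac14$. Integrating over $s$ shows that $A$ has area at
least $b/4$.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
A.~Artiles, \emph{The return map of the cross section of horizontally short
lattice surfaces is weakly mixing}, arXiv:2510.15450 (2025).

\bibitem{ABB}
A.~Artiles, A.~Best and M.~Bordignon, \emph{Mixing of the BCZ map},
arXiv:2610.07347 (2026).

\bibitem{AC}
J.~S.~Athreya and Y.~Cheung, \emph{A Poincar\'e section for the horocycle flow
on the space of lattices}, Int. Math. Res. Not. IMRN (2014), no.~10,
2643--2690. Numbering as in arXiv:1206.6597.

\bibitem{BCZ}
F.~P.~Boca, C.~Cobeli and A.~Zaharescu, \emph{A conjecture of R.~R.~Hall on
Farey points}, J. Reine Angew. Math. \textbf{535} (2001), 207--236.

\bibitem{B}
M.~Boshernitzan, \emph{A criterion for weak mixing of induced interval exchange
transformations}, arXiv:1105.0239 (2011).

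\bibitem{Ch}
R.~V.~Chacon, \emph{Weakly mixing transformations which are not strongly
mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.

\bibitem{CQ}
Y.~Cheung and A.~Quas, \emph{BCZ map is weakly mixing}, arXiv:2403.14976
(2024).

\end{thebibliography}

\end{document}
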